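\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\TR{{\rm TR}\,}
\def\Tr{{\rm Tr}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Open Question}

\begin{document}
\title[Lefschetz formula with cut-off]{A Lefschetz trace formula with cut-off
for laminated spaces with profinite transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leichtnam proved a Lefschetz trace formula for flows on spaces laminated by
Riemann surfaces with $p$-adic transversal, assuming that the leafwise harmonic
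forms are transversally constant. We prove a trace formula without this
assumption. The leaves may have any dimension, the leafwise cohomology of the
cross-section may be infinite dimensional, and the return map need not contract
the transversal. The formula involves a transversal cut-off and is exact as soon
as the cut-off is fine enough. For transversally hyperbolic flows we express each
trace by finitely many progressions of resonances. For flows which scale a
K\"ahler class we show that the cut-off can be removed and that the spectrum in
degree $j$ lies on the line $\Re s=j/2$.

It follows that Leichtnam's theorem holds without several of its hypotheses, and
that his question on the realization of curves over $\F_q$ has a negative answer
in every genus except one. In contrast, the formula with cut-off applies to
laminations with hyperbolic leaves whose resonances give the zeros of the zeta
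functions of Shimura curves of arbitrarily large genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deninger has proposed (\cite{De01}, \cite{De02}) to read the explicit formulas of
number theory as Lefschetz trace formulas for flows on foliated spaces, with
closed orbits in the role of closed points. Let $Y$ be a smooth projective
geometrically connected curve of genus $g$ over $\F_q$. Throughout the paper we
write
$$
\ell=\log q,\qquad \Phi(s)=\int_\R\alpha(t)e^{st}\,dt,\qquad
\Psi(s)=\sum_{\nu\in\Z}\Phi\Bigl(s+\frac{2\pi i\nu}{\ell}\Bigr)
$$
for $\alpha\in C_c^\infty(\R)$. The explicit formula of $Y$ is
\begin{multline}\label{eq:exp}
\Psi(0)-\sum_{\zeta_Y(\rho)=0}\Phi(\rho)+\Psi(1)=(2-2g)\,\ell\,\alpha(0)\\
+\sum_{x}\log Nx\sum_{k\ge1}
\bigl(\alpha(k\log Nx)+Nx^{-k}\alpha(-k\log Nx)\bigr),
\end{multline}
where $x$ runs over the closed points of $Y$.

On closed manifolds, a trace formula of this shape is due to \'Alvarez L\'opez
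and Kordyukov \cite{AK02}. With Leichtnam they have extended it to flows with
preserved leaves \cite{AKL24}. In these formulas the closed orbits do not carry
the factor $Nx^{-k}$. That factor appears when the space has a totally
disconnected transversal. Deninger realized \eqref{eq:exp} on such a space for
elliptic curves \cite{De02}, and he gave a trace formula for the solenoid of an
unramified self-covering of a closed manifold \cite[Theorem 5.9]{De01}. Filali and
Lemma treated ordinary abelian varieties \cite{FL16}.

Leichtnam \cite{Lei07} introduced a class of spaces
$S=(\cL\times\R^{+*})/q^\Z$, where $\cL$ is locally the product of a disc and
$\Z_p^m$, subject to four assumptions (i)--(iv). His main theorem
\cite[Theorem 2]{Lei07} gives a trace formula of the form \eqref{eq:exp} and
places the spectrum in degree one on the line $\Re s=\frac12$. Assumption (iv)
says that the leafwise harmonic $1$-forms on $\cL$ do not depend on the $p$-adic
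variable. It is what makes his operators trace class. He asked whether it can
hold with $g\geq2$, and whether every curve $Y$ comes from a space of his class
\cite[Open Question 2]{Lei07}.

In all these laminated examples the return map of the flow contracts the
transversal, and the leafwise cohomology of the cross-section $\cL$ is finite
dimensional. Our main result, Theorem \ref{thm:main}, requires neither property,
and holds for leaves of any dimension. We compress the operators
$\int\alpha(t)(\phi^t)^*dt$ by a transversal cut-off $R_n$. For a $p$-adic
transversal, simple closed orbits $\gamma$ and large $n$, the alternating sum of
the traces is exactly
\begin{equation}\label{eq:intro}
p^{mn}\chi(B)\,\ell\,\alpha(0)+\sum_\gamma\sum_{k\neq0}
\frac{l(\gamma)\,\epsilon_\gamma(k)}{|\det(1-Q_\gamma^k)|_p}\,
\alpha(kl(\gamma)).
\end{equation}
Here $B$ is the closed manifold obtained by collapsing the transversals of $\cL$,
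$\epsilon_\gamma(k)$ is the leafwise fixed point index, and $Q_\gamma$ is the
$p$-adic derivative of the return map along $\gamma$. The theorem also says when
the cut-off can be removed, and it computes each trace separately for
transversally hyperbolic flows and for flows which scale a K\"ahler class. There
are three applications.

1) In Leichtnam's theorem, assumptions (ii) and (iv), the non-degeneracy of the
orbits and the hypothesis on the von Neumann algebra can all be dropped. Moreover
one always has $g=1$, so his question has a negative answer for every other genus
(Corollary \ref{cor:lei}).

2) In any dimension, traces without cut-off on these spaces can only give the
explicit formula of a variety of Euler characteristic zero
(Corollary \ref{cor:euler}).

3) With the cut-off, curves of arbitrarily large genus do occur. To a Shimura
curve $Y$ over $\F_{p^2}$ we attach a lamination with hyperbolic leaves. Its
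resonances in degree one give the zeros of $\zeta_Y$, and its trace formula for
positive times is twice the explicit formula of $Y$ minus its special points
(Theorem \ref{thm:shimura}). The arithmetic input is a theorem of Ihara. We do not
obtain a new proof of the Riemann hypothesis for $Y$.

\smallskip
Several ideas are borrowed. The sharp cut-off, and the divergent term at $t=0$
which it produces, are modelled on Connes's trace formula \cite{Co99}. Leichtnam
used a transversal heat operator as an intermediate regularization, and computed
the $p$-adic Jacobians for elliptic curves \cite[Sections 2.4 and 5]{Lei07}. The
level-lowering argument of Subsection \ref{ss:hyp} is a geometric version of
arguments of Atkin--Lehner \cite{AL70} and Casselman \cite{Ca77}. The use of a
K\"ahler class is due to Serre \cite{Se60}, and to Deninger--Singhof \cite{DS02}
for foliations. The Chern class argument of Subsection \ref{ss:kahler} is familiar
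for polarized endomorphisms \cite{NZ10}. The relevance of Ihara's work is pointed
out in \cite{De02}.

\section{The case of a Shimura curve over $\F_q$}\label{s:shimura}

\subsection{The zeta function $\zeta_Y(s)$ and Ihara's theorem}

In this section $q=p^2$ and $G_p={\rm PSL}_2(\Q_p)$. Let $\HH$ be the upper half
plane and $\mathcal T$ the Bruhat--Tits tree of $G_p$. Fix a torsion-free
cocompact discrete subgroup
$$\Gamma\subset{\rm PSL}_2(\R)\times G_p$$
with dense projections to both factors. Examples come from small congruence
subgroups of the norm one group of a $\Z[1/p]$-order in an indefinite quaternion
division algebra over $\Q$ which is split at $p$.

The projection of $\Gamma$ to ${\rm PSL}_2(\R)$ is injective. Indeed its kernel is
a discrete subgroup of the simple group $G_p$ normalized by a dense subgroup.
Hence the stabilizer $\Gamma_z$ of a point $z\in\HH$ is abelian. It acts freely on
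$\mathcal T$, being discrete and torsion-free, so it is trivial or infinite
cyclic. In the second case a generator translates an axis of $\mathcal T$ by an
even length, which we write $2\deg z$.

\begin{theorem}[Ihara \cite{Ih68}, \cite{Ih99}]\label{thm:ihara}
There are a smooth projective geometrically connected curve $Y$ over $\F_q$ of
genus $g\ge2$, a set $\Sigma\subset Y(\F_q)$ of $(p-1)(g-1)$ special points, and a
degree-preserving bijection from $\Gamma\backslash\{z\in\HH:\Gamma_z\ne1\}$ to the
set of closed points of $Y\setminus\Sigma$.
\end{theorem}

In the examples above $g$ tends to infinity with the congruence level. We write
$$
\zeta_Y(s)=\frac{\prod_{i=1}^{2g}(1-\xi_iq^{-s})}{(1-q^{-s})(1-q^{1-s})},
\qquad \#Y(\F_{q^k})=1+q^k-\sum_{i=1}^{2g}\xi_i^k .
$$

\subsection{The laminated space $\cL_\Gamma$ and its return map}

The ends of $\mathcal T$ are the points of $\mathbb P^1(\Q_p)$. Let $(o_0,o_1)$ be
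the edge such that the ends beyond $o_1$ form $\Z_p$. Let $X$ be the space of
geodesics $v=(v_i)_{i\in\Z}$ of $\mathcal T$ with $v_0$ at even distance from
$o_0$. The group $G_p$ acts transitively on $X$. Put $(\sigma v)_i=v_{i+2}$ and
$$
\cL_\Gamma=\Gamma\backslash(\HH\times X),\qquad F[z,v]=[z,\sigma v].
$$

\begin{proposition}\label{prop:example}
1] $\cL_\Gamma$ is a flat bundle with fibre $\Z_p\times\Z_p$ over a compact
hyperbolic Riemann surface $B$. The monodromy acts on each factor by isometric
homographies, and it is transitive on $(\Z/p^n\Z)^2$ for every $n$.

2] Locally $F(z,\theta_s,\theta_u)=(Z(z),G_s(\theta_s),G_u(\theta_u))$. Here $Z$
is a holomorphic isometry, and $G_s,G_u$ are homographies which multiply distances
by $q^{-1}$ and $q$ respectively.

3] There is a two-to-one map from the finite orbits of $F$ onto the closed points
of $Y\setminus\Sigma$, which sends an orbit with $r$ elements to a point of degree
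$r$. At a fixed point of $F^k$, $k\neq0$, the leafwise part of $F^k$ is a
non-trivial rotation.
\end{proposition}

\begin{proof}
1] Let $I\subset G_p$ be the stabilizer of $(o_0,o_1)$, which is compact and open.
Let $\Gamma_I\subset\Gamma$ be the subgroup of elements whose second component
lies in $I$. It projects isomorphically onto a torsion-free cocompact Fuchsian
group; put $B=\Gamma_I\backslash\HH$. Since $\Gamma$ is dense in $G_p$, we have
$\cL_\Gamma=\Gamma_I\backslash(\HH\times X_0)$, where
$X_0=\{v:v_0=o_0,\ v_1=o_1\}$.

Write the forward end of $v\in X_0$ as $\theta_u$ and its backward end as
$1/(p\theta_s)$. This identifies $X_0$ with $\Z_p^2$. The coordinate $\theta_u$
modulo $p^n$ records $v_2,\dots,v_{n+1}$, and $\theta_s$ modulo $p^n$ records
$v_{-1},\dots,v_{-n}$. So $I$ acts on each factor by isometries, and these are
homographies. Finally $I$ is transitive on $X_0$ and $\Gamma_I$ is dense in $I$.

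2] Fix $v_2,v_3$ and choose $\eta\in\Gamma$ with $\eta(v_2,v_3)=(o_0,o_1)$. Then
$F[z,v]=[\eta z,\eta\sigma v]$ with $\eta\sigma v\in X_0$. Two forward rays now
agree for two steps less than before, and two backward rays for two steps more.

3] The point $[z,v]$ is fixed by $F^k$ if and only if $\eta v=\sigma^kv$ for some
$\eta\in\Gamma_z$. If $k\ne0$, this forces $\Gamma_z\neq1$, and $v$ must run along
the axis of $\Gamma_z$. The elements of $X$ which run along this axis form two
$\sigma$-orbits, one for each orientation. On each of them $\Gamma_z$ acts through
the group generated by $\sigma^{\deg z}$. Thus the class of $z$ carries exactly
two finite $F$-orbits, each with $\deg z$ elements, and Theorem \ref{thm:ihara}
applies. The leafwise part of $F^k$ at $[z,v]$ is $\eta^{-1}\neq1$.
\end{proof}

\subsection{Further remarks and motivation of Section \ref{s:main}}

Reducing the fibre modulo $p^n$ gives a connected covering $B_n$ of $B$ of degree
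$p^{2n}$. Its first Betti number is $2-p^{2n}\chi(B)$, which tends to infinity.
Every harmonic form on $B_n$ lifts to a leafwise harmonic form on $\cL_\Gamma$. So
assumption (iv) of \cite{Lei07} fails, and a regularization in the transversal
direction is unavoidable. The tower $(B_n)$ supplies one. Note that $F$ does not
descend to a self-map of $B_n$, because it expands $\theta_u$.

\section{The trace formula for a laminated space $(S,\cF,\phi^t)$ with profinite
transversal}\label{s:main}

From now on $q>1$ is a real number, unless it is the cardinality of a field.

\begin{definition}\label{def:L}
Let $B=B_0\leftarrow B_1\leftarrow\cdots$ be a tower of finite coverings of closed
oriented manifolds, each with a constant number of sheets. Let $N_n$ be the degree
of $B_n\to B$. We call $\cL=\varprojlim B_n$ a \emph{laminated space with
profinite transversal}, and we denote the projections by $\pi_n:\cL\to B_n$.

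Over a disc $D\subset B$ one has a chart $D\times T$ of $\cL$. The fibres of
$\pi_n$ divide $T$ into $N_n$ \emph{cells of level $n$}. We write
$\theta\sim_n\theta'$ when $\theta,\theta'$ lie in the same cell of level $n$. Let
$\mu$ be the measure on $T$ which gives each such cell the mass $1/N_n$.

We say that $\cL$ is \emph{$p$-adic} if it is given an atlas in which $T=\Z_p^m$
with $m\geq1$, the cells of level $n$ are the cosets of $p^n\Z_p^m$, and the
transition maps act on $T$ by locally analytic isometries.
\end{definition}

These spaces are McCord's solenoids \cite{Mc65}, not assumed connected. The spaces
of \cite[Definition 1]{Lei07} are $p$-adic in this sense. Their charts overlap
along whole transversals, and the transition maps are affine with linear part in
${\rm GL}_m(\Z_p)$. So one obtains $B_n$ by collapsing the cosets of $p^n\Z_p^m$.

\begin{definition}\label{def:F}
A homeomorphism $F$ of $\cL$ is \emph{admissible} if near every point it has the
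form $F(z,\theta)=(Z(z),G(\theta))$. Here $Z$ is a local diffeomorphism, and $G$
is a local homeomorphism which multiplies $\mu$ by a constant. If $\cL$ is
$p$-adic, we also require $G$ to be analytic with invertible derivative.
\end{definition}

We fix an admissible $F$ and form the suspension
$$
S=(\cL\times\R)/\bigl((y,\tau+\ell)\sim(Fy,\tau)\bigr),\qquad
\phi^t[y,\tau]=[y,\tau+t].
$$
The leaves of $\cF$ are the leaves of the slices $\cL\times\{\tau\}$. With
$x=e^{-\tau}$ this is the space $(\cL\times\R^{+*})/q^\Z$ of \cite{Lei07}.

Choose a Riemannian metric on $B$ and lift it to the leaves. Together with $\mu$
it defines the Hilbert space of complex leafwise $L^2$-forms on $\cL$. Let
$H^j(\cL)$ be the reduced leafwise $L^2$-cohomology. By Lemma \ref{lem:hodge}
below, it is the space of leafwise harmonic $L^2$-forms, and $F^*$ induces a
bounded invertible operator $U$ on it. Let $P_n$ be the operator of averaging over
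the cells of level $n$.

A leafwise $L^2$-form on $S$ is a family $\omega(\tau)$ of forms on $\cL$ with
$\omega(\tau+\ell)=F^*\omega(\tau)$, and $d_\cF$ acts for each $\tau$ separately.
So the reduced leafwise $L^2$-cohomology of $S$ is
$$
H^j(S)=\{u\in L^2_{\rm loc}(\R,H^j(\cL)):u(\tau+\ell)=Uu(\tau)\}
\simeq L^2([0,\ell),H^j(\cL)).
$$
This is the space denoted by $H^j_\tau$ in \cite{Lei07}, with an equivalent norm.
The flow acts by $((\phi^t)^*u)(\tau)=u(\tau+t)$; let $\Theta_j$ be its generator.
We define
$$
A_j(\alpha)=\int_\R\alpha(t)(\phi^t)^*dt,\qquad
(R_nu)(\tau)=P_nu(\tau)\quad(0\le\tau<\ell).
$$
The cut-offs $R_n$ are orthogonal projections which increase to the identity.

\begin{definition}\label{def:reg}
Let $y=(z_0,\theta_0)$ be a fixed point of $F^k$, $k\neq0$, and let $(Z,G)$ be the
local expression of $F^k$, with the same chart at the source and the target. We
call $y$ \emph{regular} if $z_0$ and $\theta_0$ are isolated fixed points of $Z$
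and $G$, and if the number
\begin{equation}\label{eq:weight}
N_n\,\mu\{\theta\in V:G(\theta)\sim_n\theta\}
\end{equation}
is constant for large $n$. Here $V$ is a compact open neighbourhood of $\theta_0$
containing no other fixed point of $G$. The constant is the \emph{weight}
$w(y,k)$. We write $\epsilon(y,k)$ for the fixed point index of $Z$ at $z_0$.

A primitive closed orbit $\gamma$ has length $l(\gamma)=r\ell$ and meets
$\cL\times\{0\}$ in $r$ points. It is \emph{regular} if these are regular fixed
points of $F^{kr}$ for all $k\ne0$. We then let $\epsilon_\gamma(k)$ be their
common index and $w_\gamma(k)$ the mean of their weights.

If $\cL$ is $p$-adic, let $Q_\gamma$ be the derivative $G'(\theta_0)$ for $F^r$,
which is well defined up to conjugacy. We call $\gamma$ \emph{simple} if, for all
$k\neq0$, $\det(1-Q_\gamma^k)\ne0$ and the points of $\gamma\cap(\cL\times\{0\})$
are isolated fixed points of the leafwise part of $F^{kr}$.
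\end{definition}

\begin{definition}\label{def:hyp}
Let $\cL$ be $p$-adic. We say that $F$ is \emph{transversally hyperbolic} if there
is a splitting $\Z_p^m=\Z_p^{m_s}\times\Z_p^{m_u}$ with the following properties.
The transition maps and the local expressions $G=(G_s,G_u)$ of $F$ are products of
maps of the two factors. The maps $G_s$ and $G_u^{-1}$ are $1$-Lipschitz. For some
$r\ge1$, the corresponding maps for $F^r$ are $p^{-1}$-Lipschitz.
\end{definition}

For $\lambda\in\C^*$ we denote by $\rho_\lambda$ any solution of
$q^{\rho_\lambda}=\lambda$.

\begin{theorem}\label{thm:main}
Let $\cL$ be a laminated space with profinite transversal and let $F$ be
admissible. The operators $R_nA_j(\alpha)R_n$ are trace class for all $n$, $j$ and
$\alpha\in C_c^\infty(\R)$.

\smallskip
1] Assume that the closed orbits are regular. For every $\alpha$ there is
$n(\alpha)$ such that, for $n\ge n(\alpha)$,
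\begin{multline}\label{eq:main}
\sum_j(-1)^j\,\TR\bigl(R_nA_j(\alpha)R_n\bigr)=N_n\,\chi(B)\,\ell\,\alpha(0)\\
+\sum_\gamma\sum_{k\ne0}l(\gamma)\,\epsilon_\gamma(k)\,w_\gamma(k)\,
\alpha(kl(\gamma)).
\end{multline}
Here $\gamma$ runs over the primitive closed orbits. If $\cL$ is $p$-adic, every
simple orbit is regular and $w_\gamma(k)=|\det(1-Q_\gamma^k)|_p^{-1}$.

\smallskip
2] The operator $A_j(\alpha)$ is trace class for all $\alpha$ if and only if
$H^j(\cL)$ is finite dimensional. In that case $R_n={\rm Id}$ on $H^j(S)$ for
large $n$, and $\TR A_j(\alpha)=\sum_\lambda\Psi(\rho_\lambda)$, where $\lambda$
runs over the eigenvalues of $U$ with multiplicities. If this holds for all $j$
and $N_n\to\infty$, then $\chi(B)=0$.

\smallskip
3] Assume that $F$ is transversally hyperbolic. There are $n_0$ and finite
multisets ${\rm Res}_j\subset\C^*$, the \emph{resonances}, such that for all
$n\ge n_0$ and all $\alpha$ supported in $]0,+\infty[$,
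$$
\TR\bigl(R_nA_j(\alpha)R_n\bigr)=\sum_{\lambda\in{\rm Res}_j}\Psi(\rho_\lambda).
$$
If $m_u=0$, every $H^j(\cL)$ is finite dimensional.

\smallskip
4] Assume that $\cL$ is connected, that $B$ is a K\"ahler manifold with K\"ahler
class $\kappa$, that $F$ is leafwise holomorphic, and that $U\kappa=q\kappa$. Then
$\kappa$ contains a flat K\"ahler metric, and $F$ multiplies this metric by $q$.
Every $H^j(\cL)$ is finite dimensional, so every $A_j(\alpha)$ is trace class. The
spectrum of $\Theta_j$ consists of eigenvalues with real part $j/2$. At a fixed
point of $F^k$, $k\neq0$, the leafwise part is non-degenerate and has index $1$.
\end{theorem}

\begin{remark}\label{rem:main}
1) The number $\ell\chi(B)$ is Connes's Euler characteristic of $(S,\cF)$ for the
transverse measure $\mu\,d\tau$, $0\leq\tau<\ell$.

2) The solenoid of a self-covering of degree $D>1$, considered in \cite{De01}, is
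covered by part 1]. Its shift maps each cell of level $n$ onto a cell of level
$n+1$. By Lemma \ref{lem:weight}, the fixed points of $F^k$ and $F^{-k}$ have
weights $1$ and $D^{-k}$ for $k\geq1$.

3) No contraction or expansion is needed in part 1]. For instance, take
$\cL=(\R^m\times\Z_p^m)/\Z^m$, and let $F$ be induced by a matrix
$M\in{\rm GL}_m(\Z)$ of which no eigenvalue is a root of unity. Then $F$ is a
transversal isometry and the weights are $|\det(1-M^k)|_p^{-1}$.

4) Part 3], applied to $F^{-1}$, treats negative times.
\end{remark}

\begin{corollary}\label{cor:euler}
Assume that $N_n\to\infty$, that all the $A_j(\alpha)$ are trace class, and that
the closed orbits are regular with $\epsilon_\gamma(k)w_\gamma(k)=1$ for $k\ge1$.
Let $V$ be a smooth projective variety over $\F_q$ whose closed points $x$ are in
bijection with the primitive closed orbits, with $l(\gamma)=\log Nx$. Then the
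\'etale Euler characteristic of $V\otimes\overline{\F}_q$ is zero.
\end{corollary}

\begin{corollary}\label{cor:lei}
Let $(S,\cF,\phi^t)$ be as in \cite[Section 3]{Lei07}. Assume only that (i) and
(iii) of that paper hold and that $\cL$ has a dense leaf.

1] Assumptions (ii) and (iv) hold, the closed orbits are non-degenerate, and
$\dim H^1(\cL)=2$.

2] The operators $A_j(\alpha)$ are trace class. There are $\rho_1,\rho_2$ of real
part $\frac12$ such that their traces for $j=0,1,2$ are $\Psi(0)$,
$\Psi(\rho_1)+\Psi(\rho_2)$ and $\Psi(1)$. One has
$$
\sum_{j=0}^2(-1)^j\,\TR A_j(\alpha)=\sum_\gamma\sum_{k\ge1}l(\gamma)
\bigl(\alpha(kl(\gamma))+e^{-kl(\gamma)}\alpha(-kl(\gamma))\bigr).
$$

3] If the closed points of a curve $Y$ over $\F_q$ are in bijection with the
primitive closed orbits, with $l(\gamma)=\log Nx$, then $Y$ has genus one.
\end{corollary}

Part 3] answers \cite[Open Question 2, part 1]{Lei07} in the negative for
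$g\neq1$. For $g=1$ the answer is positive by \cite{De02}.

\begin{theorem}\label{thm:shimura}
Let $\Gamma,Y,\Sigma,\xi_i$ be as in Section \ref{s:shimura}, and let $S$ be the
suspension of $(\cL_\Gamma,F)$.

1] The map $F$ is transversally hyperbolic. The closed orbits are simple, with
$\epsilon_\gamma(k)=1$ and $w_\gamma(k)=e^{-|k|l(\gamma)}$. They correspond
two-to-one to the closed points of $Y\setminus\Sigma$, with $l(\gamma)=\log Nx$.

2] One has ${\rm Res}_0={\rm Res}_2=\{1\}$. The multiset ${\rm Res}_1$ consists of
the numbers $\xi_i/q$, each taken twice, and of $1/q$ taken $2(|\Sigma|-1)$ times.

3] Let $\alpha$ be supported in $]0,+\infty[$ and put $\beta(t)=e^t\alpha(t)$. For
large $n$,
$$
\TR\bigl(R_nA_1(\beta)R_n\bigr)=2\sum_{\zeta_Y(\rho)=0}\Phi(\rho)
+2(|\Sigma|-1)\Psi(0),
$$
and formula \eqref{eq:main} for $\beta$ is twice the explicit formula of
$Y\setminus\Sigma$:
$$
(1-|\Sigma|)\Psi(0)-\sum_{\zeta_Y(\rho)=0}\Phi(\rho)+\Psi(1)
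=\sum_{x\notin\Sigma}\log Nx\sum_{k\ge1}\alpha(k\log Nx).
$$
\end{theorem}

\begin{question}
For $\cL_\Gamma$ the operator $U$ is unitary, which only gives $|\xi_i|\le q$. Is
there a positivity property of this lamination which implies $|\xi_i|=\sqrt q$?
\end{question}

\section{Analytic results on $\cL$}

\subsection{Harmonic forms on $\cL$}

We identify the smooth forms on $B_n$ with their lifts to $\cL$, and we let
$\cA^j$ be the union over $n$ of these spaces of $j$-forms. It is dense in the
space of leafwise $L^2$-forms. Let $H^j_n\simeq H^j(B_n,\C)$ be the space of
harmonic $j$-forms on $B_n$, and put $H^j_\infty=\bigcup_nH^j_n$. The following
lemma is elementary; see \cite{MP10} for Hodge theory on general solenoids.

\begin{lemma}\label{lem:hodge}
1] The closure $H^j(\cL)$ of $H^j_\infty$ is the space of leafwise harmonic
$L^2$-forms, $P_nH^j(\cL)=H^j_n$, and there is an orthogonal decomposition
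$$
L^2(\cL,\wedge^jT^*\cL)=H^j(\cL)\oplus\overline{d_\cF\cA^{j-1}}\oplus
\overline{d_\cF^*\cA^{j+1}}.
$$

2] For $k\in\Z$, $n\geq0$ and $n'\geq n$ large enough, there is a local
diffeomorphism $\bar f:B_{n'}\to B_n$ with $\pi_n\circ F^k=\bar f\circ\pi_{n'}$.

3] The map $F^*$ induces a bounded invertible operator $U$ on $H^j(\cL)$ which
preserves $H^j_\infty$. If $\varpi:B_{n'}\to B_n$ is the covering map and
$\varpi_*$ is the sum over its sheets, then
\begin{equation}\label{eq:corr}
P_nU^kP_n=\frac{N_n}{N_{n'}}\,\varpi_*\bar f^*\quad\text{on }H^j(B_n,\C).
\end{equation}
\end{lemma}

\begin{proof}
1] On forms coming from $B_{n'}$ one has $P_n=(N_n/N_{n'})\varpi_*$. As $\varpi$
is a local isometry, $P_n$ commutes with $d_\cF$ and $d_\cF^*$. So the Hodge
decompositions of the $B_n$ are compatible with each other, and passing to the
closure gives the stated one. If $\omega$ is a leafwise harmonic $L^2$-form, then
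$P_n\omega$ is a weakly harmonic form on $B_n$. Hence $P_n\omega\in H^j_n$, and
$P_n\omega\to\omega$.

2] The map $F^k$ is admissible, so $\pi_n\circ F^k$ is independent of $\theta$
near each point. Cover $\cL$ by finitely many such neighbourhoods, each the
product of a disc and a cell. Take $n'$ larger than the levels of these cells.

3] By 2], $F^*$ preserves $\cA^j$, and it commutes with $d_\cF$. It is bounded on
$L^2$ by Definition \ref{def:F} and compactness. The same holds for $F^{-1}$. So
$F^*$ acts invertibly on the quotient of the closure of the closed forms by the
closure of the exact ones. By 1] this quotient is $H^j(\cL)$. Formula
\eqref{eq:corr} follows from 2] and the expression of $P_n$.
\end{proof}

\subsection{Transversal weights}

The eventual value of \eqref{eq:weight} does not depend on $V$. Indeed, if
$V'\subset V$ is a smaller compact open neighbourhood of $\theta_0$, the compact
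sets $\{\theta\in V\setminus V':G(\theta)\sim_n\theta\}$ decrease and have empty
intersection. So they are empty for large $n$.

\begin{lemma}\label{lem:weight}
Let $\theta_0$ be a fixed point of $G$.

1] Suppose that $\cL$ is $p$-adic and that $Q=G'(\theta_0)$ satisfies
$\det(1-Q)\ne0$. Then $\theta_0$ is isolated and the weight is
$|\det(1-Q)|_p^{-1}$.

2] Suppose that, near $\theta_0$ and for large $n$, $\theta\sim_n\theta'$ implies
$G(\theta)\sim_{n+1}G(\theta')$. Then $\theta_0$ is isolated and the weight is
$1$.

3] Suppose that $G$ has weight $w$ at $\theta_0$ and multiplies $\mu$ by $J$ near
$\theta_0$. Then $G^{-1}$ has weight $Jw$.
\end{lemma}

\begin{proof}
1] Put $h(\theta)=G(\theta)-\theta$. We use the $p$-adic inverse function theorem
and change of variables formula \cite[Sections 2.2 and 7.4]{Ig00}. They show that
$h$ maps a small ball $V$ around $\theta_0$ bijectively onto a neighbourhood of
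$0$, and multiplies $\mu$ by $|\det(1-Q)|_p$. For large $n$ we have
$p^n\Z_p^m\subset h(V)$. The set in \eqref{eq:weight} is then
$h^{-1}(p^n\Z_p^m)$, of measure $p^{-mn}|\det(1-Q)|_p^{-1}$.

2] Let $V$ be a small cell containing $\theta_0$, and let $\theta\in V$ be
different from $\theta_0$. Let $i$ be maximal with $\theta\sim_i\theta_0$. Then
$G(\theta)\sim_{i+1}\theta_0$, so $G(\theta)\sim_n\theta$ holds exactly when
$n\le i$. Hence $\theta$ is not fixed, and the set in \eqref{eq:weight} is the
cell of level $n$ of $\theta_0$.

3] The map $G$ carries the set in \eqref{eq:weight} onto the corresponding set for
$G^{-1}$ and $G(V)$.
\end{proof}

\subsection{Partial averages in the hyperbolic case}\label{ss:hyp}

Let $F$ be transversally hyperbolic, with $r$ as in Definition \ref{def:hyp}. A
\emph{stable ball of level $a$} is a set
$\{z\}\times(\theta_s+p^a\Z_p^{m_s})\times\{\theta_u\}$. \emph{Unstable balls} are
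defined in the same way with the other factor. These notions do not depend on the
chart. Let $P^s_a$ and $P^u_b$ be the operators of averaging over the stable balls
of level $a$ and over the unstable balls of level $b$. They are commuting
projections of $\cA^j$, and they commute with $d_\cF$ and $d_\cF^*$. So they act
on $H^j_\infty$. Put $P_{a,b}=P^s_aP^u_b$, so that $P_{n,n}=P_n$.

By compactness we can fix $n_0$ with the following property. Near each fibre of
$\pi_{n_0}$, each of the maps $F^{\pm1},F^{\pm r}$ is given by a single local
expression as in Definition \ref{def:hyp}, with $|\det G_u'|_p$ constant.

\begin{lemma}\label{lem:avg}
For $a,b\ge n_0$ one has on $H^j_\infty$
\begin{align}
UP^s_a&=P^s_aUP^s_a, & U^rP^s_{a+1}&=P^s_aU^rP^s_{a+1},\label{eq:s}\\
P^u_bU&=P^u_bUP^u_b, & P^u_{b+1}U^r&=P^u_{b+1}U^rP^u_b.\label{eq:u}
\end{align}
\end{lemma}

\begin{proof}
It is enough to prove these identities on $\cA^j$, with $F^*$ in place of $U$.

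The map $F$ sends a stable ball of level $a$ into a stable ball of level $a$, and
$F^r$ sends it into one of level $a+1$. This gives \eqref{eq:s}.

Let $C$ be an unstable ball of level $b$ and let $y\in F(C)$. The map $F^{-1}$
sends the unstable ball of level $b$ through $y$ into $C$. Hence $F(C)$ is a union
of unstable balls of level $b$. Moreover $F$ multiplies the Haar measure of $C$ by
a constant. So the average of $F^*\omega$ over $C$ depends only on $P^u_b\omega$.
In the same way, the image under $F^r$ of an unstable ball of level $b+1$ is a
union of unstable balls of level $b$. This gives \eqref{eq:u}.
\end{proof}

\begin{proposition}\label{prop:res}
For $a,b\ge n_0$, let $T_{a,b}$ be the operator $P_{a,b}U$ on the finite
dimensional space $H_{a,b}=P_{a,b}H^j_\infty$.

1] For $k\ge1$ one has $P_{a,b}U^k=T_{a,b}^k$ on $H_{a,b}$.

2] The multiset ${\rm Res}_j$ of the non-zero eigenvalues of $T_{a,b}$ does not
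depend on $a$ and $b$.
\end{proposition}

\begin{proof}
1] Write $P=P_{a,b}$. By \eqref{eq:s} we have $U^kP=P^s_aU^kP$, and by
\eqref{eq:u} we have $PU=PUP^u_b$. Hence
$$PU^{k+1}P=PUP^u_bP^s_aU^kP=(PUP)(PU^kP),$$
and we conclude by induction.

2] By \eqref{eq:s}, the subspace $H_{a,b}\subset H_{a+1,b}$ is invariant under
$T_{a+1,b}$, and the restriction is $T_{a,b}$. By 1] and \eqref{eq:s}, the image
of $T_{a+1,b}^r$ lies in $H_{a,b}$. So $T_{a+1,b}$ is nilpotent on the quotient.

Now consider the surjection $P^u_b:H_{a,b+1}\to H_{a,b}$. By \eqref{eq:u} it
intertwines $T_{a,b+1}$ and $T_{a,b}$. By 1] and \eqref{eq:u}, $T_{a,b+1}^r$
vanishes on its kernel. In both cases the non-zero eigenvalues and their algebraic
multiplicities are unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to the return map}

\begin{proposition}\label{prop:susp}
The operator $R_nA_j(\alpha)R_n$ is trace class, and
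\begin{equation}\label{eq:susp}
\TR\bigl(R_nA_j(\alpha)R_n\bigr)=\ell\sum_{k\in\Z}\alpha(k\ell)\,
\Tr\bigl(P_nU^kP_n\,|\,H^j_n\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $u\in H^j(S)$ and $0\le\tau<\ell$ we have
$$
(A_j(\alpha)u)(\tau)=\sum_{k\in\Z}\int_0^\ell
\alpha(\tau'-\tau+k\ell)\,U^ku(\tau')\,d\tau',
$$
where the sum is finite. So $R_nA_j(\alpha)R_n$ is an integral operator on
$L^2([0,\ell),H^j_n)$ with kernel $\sum_k\alpha(\tau'-\tau+k\ell)P_nU^kP_n$. This
kernel is a smooth matrix valued function on $\R^2$. The operator is therefore
trace class, and its trace is the integral over the diagonal.
\end{proof}

We shall also use Poisson's formula in the form
\begin{equation}\label{eq:poisson}
\ell\sum_{k\in\Z}\alpha(k\ell)\lambda^k=\Psi(\rho_\lambda)
\qquad(\lambda\in\C^*).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}. 1]}

We recall the Lefschetz coincidence theorem \cite[Chapter VI, Section 14]{Br93}
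in the case we need. Let $\varpi:M'\to M$ be a finite covering of closed oriented
manifolds. Let $\bar f:M'\to M$ be a smooth map which coincides with $\varpi$ at
finitely many points. Then
\begin{equation}\label{eq:coin}
\sum_j(-1)^j\,\Tr\bigl(\varpi_*\bar f^*\,|\,H^j(M,\C)\bigr)
=\sum_{\bar f(y)=\varpi(y)}{\rm ind}_y .
\end{equation}
Here ${\rm ind}_y$ is the fixed point index at $\varpi(y)$ of
$\bar f\circ\varpi^{-1}$, for the local inverse of $\varpi$ through $y$. For
disconnected manifolds one adds the formulas of the components.

\begin{proposition}\label{prop:fix}
Let $k\neq0$ and assume that the fixed points of $F^k$ are regular. Then they are
finite in number, and for large $n$
$$
\sum_j(-1)^j\,\Tr\bigl(P_nU^kP_n\,|\,H^j_n\bigr)
=\sum_{F^ky=y}\epsilon(y,k)\,w(y,k).
$$
\end{proposition}

\begin{proof}
Regular fixed points are isolated and $\cL$ is compact, so there are finitely many
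of them, say $y_i=(z_i,\theta_i)$. Choose disjoint neighbourhoods
$W_i=D_i\times V_i$, with $V_i$ compact and open, such that $W_i$ and $F^k(W_i)$
lie in one chart and $F^k=(Z_i,G_i)$ on $W_i$. We take them so small that $z_i$
and $\theta_i$ are the only fixed points of $Z_i$ in $D_i$ and of $G_i$ in $V_i$.

The compact sets $K_n=\{y:\pi_n(F^ky)=\pi_n(y)\}$ decrease, and their intersection
is the fixed point set of $F^k$. So for large $n$ we have $K_n\subset\bigcup W_i$,
and then
$$
K_n=\coprod_i\,\{z_i\}\times E_{i,n},\qquad
E_{i,n}=\{\theta\in V_i:G_i(\theta)\sim_n\theta\}.
$$
Fix such an $n$. Choose $n'$ and $\bar f$ as in Lemma \ref{lem:hodge}, with $n'$
so large that each $V_i$ is a union of cells of level $n'$. The set $K_n$ is the
inverse image under $\pi_{n'}$ of the coincidence set of $\bar f$ and $\varpi$.
Thus $E_{i,n}$ is a union of $N_{n'}\mu(E_{i,n})$ cells of level $n'$, and each of
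them gives one coincidence point. Near this point $\bar f\circ\varpi^{-1}$ is the
map $Z_i$, so the index is $\epsilon(y_i,k)$. By \eqref{eq:corr} and
\eqref{eq:coin}, the alternating sum of the traces equals
$$
\frac{N_n}{N_{n'}}\sum_iN_{n'}\,\mu(E_{i,n})\,\epsilon(y_i,k)
=\sum_iN_n\,\mu(E_{i,n})\,\epsilon(y_i,k).
$$
For large $n$ one has $N_n\mu(E_{i,n})=w(y_i,k)$.
\end{proof}

Now take the alternating sum of \eqref{eq:susp} over $j$. The term $k=0$ is
$\ell\alpha(0)\chi(B_n)=N_n\chi(B)\ell\alpha(0)$. Only finitely many other values
of $k$ occur, so for large $n$ Proposition \ref{prop:fix} applies to all of them.
A primitive orbit $\gamma$ of length $r\ell$ supplies $r$ fixed points of $F^{kr}$
for each $k\ne0$. Their total contribution is
$r\ell\,\epsilon_\gamma(k)w_\gamma(k)\alpha(kr\ell)$. This proves \eqref{eq:main}.
The statement on simple orbits is Lemma \ref{lem:weight}. 1]. \qed

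\subsection{Proof of Theorem \ref{thm:main}. 2] and 3]}

2] Suppose that $H^j(\cL)$ is finite dimensional. Then it equals $H^j_n$ for large
$n$, so $R_n={\rm Id}$. The trace is given by \eqref{eq:susp} and
\eqref{eq:poisson}.

Conversely, choose non-zero smooth functions $\alpha,f\geq0$ with compact supports
in $]-\ell/4,\ell/4[$ and $]\ell/4,3\ell/4[$ respectively. For $u\in H^j(\cL)$ we
have, on $[0,\ell)$,
$$
A_j(\alpha)(f\otimes u)=f_1\otimes u,\qquad
f_1(\tau)=\int\alpha(t)f(\tau+t)\,dt,
$$
and $f_1\neq0$. If $A_j(\alpha)$ is compact, then $H^j(\cL)$ is finite
dimensional.

Finally, if all the $H^j(\cL)$ are finite dimensional, then
$\chi(B_n)=N_n\chi(B)$ is bounded. When $N_n\to\infty$ this forces $\chi(B)=0$.

\smallskip
3] By Proposition \ref{prop:res}, for $n\ge n_0$ and $k\ge1$,
\begin{equation}\label{eq:res}
\Tr\bigl(P_nU^kP_n\,|\,H^j_n\bigr)=\sum_{\lambda\in{\rm Res}_j}\lambda^k .
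\end{equation}
Since $\alpha(k\ell)=0$ for $k\le0$, the formula follows from \eqref{eq:susp} and
\eqref{eq:poisson}. If $m_u=0$, then $P^s_n=P_n$, and by \eqref{eq:s} the
injective operator $U^r$ maps $H^j_{n+1}$ into $H^j_n$. As
$H^j_n\subset H^j_{n+1}$, these spaces are equal for all $n\ge n_0$. \qed

\subsection{Proof of Theorem \ref{thm:main}. 4]}\label{ss:kahler}

Let $d=\dim_\C B$, and define the norms by a K\"ahler metric in the class
$\kappa$. The $B_n$ are connected, and the maps $\bar f$ of Lemma \ref{lem:hodge}
are local biholomorphisms. So $U$ is an automorphism of the algebra
$H^*_\infty=\varinjlim H^*(B_n,\C)$ which respects complex conjugation and Hodge
types. Put ${\rm tr}(u)=N_n^{-1}\int_{B_n}u$ for $u\in H^{2d}_n$. Since
$H^{2d}_\infty=\C\kappa^d$, we have ${\rm tr}\circ U=q^d\,{\rm tr}$.

We first follow Serre's argument \cite{Se60}. The decomposition of $H^*_\infty$ by
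Lefschetz components and Hodge types is orthogonal, and $U$ preserves it because
$U\kappa=q\kappa$. Let $u$ be primitive of degree $i$ and of pure type, and let
$0\le h\le d-i$. The Hodge--Riemann relations give
$$\|\kappa^hu\|^2=C\,{\rm tr}(u\,\bar u\,\kappa^{d-i}),$$
where $C$ depends only on $d$, $h$ and the type of $u$. Therefore
$$
\|U(\kappa^hu)\|^2=q^{2h}\,q^{-(d-i)}\,C\,
{\rm tr}\bigl(U(u\,\bar u\,\kappa^{d-i})\bigr)=q^{2h+i}\,\|\kappa^hu\|^2 .
$$
So $q^{-j/2}U$ is unitary on $H^j(\cL)$.

Take $\bar f:B_{n'}\to B$ with $\pi_0\circ F=\bar f\circ\pi_{n'}$. Both $\bar f$
and $\varpi$ pull $TB$ back to $TB_{n'}$. Hence $U$ fixes the real Chern classes
$c_i(B)$. As $U$ multiplies norms in degree $2i$ by $q^i$, we get $c_i(B)=0$ for
$i\ge1$. By Yau's theorem \cite{Ya78}, $\kappa$ contains a unique Ricci-flat
K\"ahler form $\omega$. Since $c_2(B)=0$, this metric is flat
\cite[Chapter IV, Section 4]{Ko87}.

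Harmonic forms on a closed flat manifold are parallel. So
$\dim H^j_n\le\binom{2d}{j}$ for all $n$, and $H^j(\cL)$ is finite dimensional.
Let $(u_\lambda)$ be a basis of eigenvectors of $U$ in $H^j(\cL)$. Their
eigenvalues satisfy $|\lambda|=q^{j/2}$. The functions
$\tau\mapsto e^{\tau(\rho_\lambda+2\pi i\nu/\ell)}u_\lambda$, $\nu\in\Z$, form a
Riesz basis of $H^j(S)$ consisting of eigenvectors of $\Theta_j$. Their
eigenvalues $\rho_\lambda+2\pi i\nu/\ell$ form a discrete set and have real part
$j/2$.

The forms $\bar f^*\omega$ and $q\,\varpi^*\omega$ are cohomologous Ricci-flat
K\"ahler forms on $B_{n'}$, so they are equal. Thus $F$ multiplies the flat metric
by $q$. At a fixed point of $F^k$ the leafwise derivative $Z'$ is $q^{k/2}$ times
a unitary map. For $k\neq0$ we get
$\det_\R(1-Z')=|\det_\C(1-Z')|^2>0$. \qed

\section{Proof of the applications}

\subsection{Proof of Corollary \ref{cor:euler}}

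By Theorem \ref{thm:main}. 2], all the $H^j(\cL)$ are finite dimensional and
$\chi(B)=0$. By Proposition \ref{prop:fix} and Grothendieck's trace formula, for
$k\ge1$,
$$
\sum_j(-1)^j\,\Tr(U^k\,|\,H^j(\cL))=\#V(\F_{q^k})
=\sum_j(-1)^j\,\Tr\bigl({\rm Frob}^k\,|\,H^j_{\text{\'et}}\bigr).
$$
Both operators are invertible. The sequences $(\lambda^k)_{k\geq1}$, for distinct
$\lambda\neq0$, are linearly independent. So the two alternating sums also agree
for $k=0$. The left one is then $\chi(B_n)=0$. \qed

\subsection{Proof of Corollary \ref{cor:lei}}

We recall what (i) and (iii) provide. By (i), the generator of $q^\Z$ acts on
$\cL$ by a leafwise holomorphic admissible map which multiplies $\mu$ by $1/q$. By
(iii), the flow is given by leafwise holomorphic admissible maps $\psi^t_x$ which
preserve $\mu$. A lemma of \'Alvarez L\'opez \cite[Section 5.3]{Lei07} uses the
$\psi^t_x$ to conjugate $(S,\cF,\phi^t)$ to the suspension of
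$F=\psi^{\log q}_q\circ q$. Assumption (iii) also states that
$|\det(1-G'(\theta_0))|_p=1$ at every fixed point of $F^k$, $k\ge1$.

The space $\cL$ is connected because it has a dense leaf. Let $\kappa$ be an area
form on the Riemann surface $B$, so that $H^2_\infty=\C\kappa$. Since $F$
multiplies $\mu$ by $1/q$, a change of variables gives
$\int_\cL F^*\kappa\,d\mu=q\int_\cL\kappa\,d\mu$. Hence $U\kappa=q\kappa$, and
Theorem \ref{thm:main}. 4] applies.

1] The surface $B$ is a torus, and so is each $B_n$. Thus $H^1(\cL)=H^1_0$ has
dimension two and consists of forms lifted from $B$. This is (iv). The argument
above applies also to the map $q$ in place of $F$, and shows that the flat metric
satisfies (ii). The closed orbits are non-degenerate along the leaves by Theorem
\ref{thm:main}. 4], and transversally by (iii).

2] The operator $U$ acts by $1$ on $H^0(\cL)$ and by $q$ on $H^2(\cL)$, and its
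two eigenvalues on $H^1(\cL)$ have modulus $\sqrt q$. We have
$\epsilon_\gamma(k)=1$ for all $k\neq0$. Lemma \ref{lem:weight} gives
$w_\gamma(k)=1$ and $w_\gamma(-k)=e^{-kl(\gamma)}$ for $k\ge1$. Now apply Theorem
\ref{thm:main}. 1] and 2].

3] By Corollary \ref{cor:euler}, $2-2g=0$. \qed

\subsection{Proof of Theorem \ref{thm:shimura}}

1] By Proposition \ref{prop:example}, $\cL_\Gamma$ is $p$-adic with $m=2$, and $F$
is admissible and transversally hyperbolic. The same proposition gives the
correspondence with closed points. It also shows that $\epsilon_\gamma(k)=1$,
since a non-trivial rotation has index $1$. The two eigenvalues of $Q_\gamma$ have
$p$-adic absolute values $e^{-l(\gamma)}$ and $e^{l(\gamma)}$. Hence
$|\det(1-Q_\gamma^k)|_p=e^{|k|l(\gamma)}$.

2] The $B_n$ are connected. So $H^0(\cL_\Gamma)$ is spanned by the constant $1$,
and $H^2(\cL_\Gamma)$ by the hyperbolic area form. Both are fixed by $U$. For
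$k\ge1$ the map $F^k$ has $2(\#Y(\F_{q^k})-|\Sigma|)$ fixed points, each of index
$1$ and weight $q^{-k}$. Proposition \ref{prop:fix} and \eqref{eq:res} give
$$
2-\sum_{\lambda\in{\rm Res}_1}\lambda^k
=2q^{-k}\Bigl(1+q^k-\sum_{i=1}^{2g}\xi_i^k-|\Sigma|\Bigr).
$$
Therefore, for all $k\geq1$,
$$
\sum_{\lambda\in{\rm Res}_1}\lambda^k
=2\sum_{i=1}^{2g}(\xi_i/q)^k+2(|\Sigma|-1)\,q^{-k}.
$$
A finite multiset in $\C^*$ is determined by its power sums.

3] Replacing $\alpha$ by $\beta$ replaces $\Psi(s)$ by $\Psi(s+1)$. By Theorem
\ref{thm:main}. 3], the traces in degrees $0$ and $2$ are both $\Psi(1)$. The
trace in degree $1$ is $2\sum_i\Psi(\rho_{\xi_i})+2(|\Sigma|-1)\Psi(0)$, and the
numbers $\rho_{\xi_i}+2\pi i\nu/\ell$ are the zeros of $\zeta_Y$. On the geometric
side, $w_\gamma(k)\beta(kl(\gamma))=\alpha(kl(\gamma))$ for $k\ge1$, and each
closed point of $Y\setminus\Sigma$ occurs twice. \qed

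\end{document}
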